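\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\RFH}{\mathrm{RFH}}
\newcommand{\Crit}{\operatorname{Crit}}

\title[A short proof of the vanishing of RFH]{A short proof of the vanishing of Rabinowitz Floer homology on negative line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Albers--Kang vanishing theorem for the Rabinowitz Floer homology of circle bundles in negative line bundles. When the generators are ordered by the action of their projections to the base, one block of the boundary operator is triangular with ones on the diagonal. A geometric series inverts this block, and this forces the complex to be acyclic. The same argument proves vanishing at small radii with no proportionality assumption on the first Chern class.
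\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\om)$ be a closed connected symplectic manifold with $[\om]$ integral, and let $\wp:E\to M$ be a Hermitian line bundle with $c_1^E=-[\om]$. Let $r$ be the norm on $E$, and let $\alpha$ be a connection form with $d\alpha=\wp^*\om$. Put
\[
\Omega=\wp^*\om+d(\pi r^2\alpha),\qquad \Sigma_\tau=\{\pi r^2=\tau\}\quad(\tau>0).
\]
For semi-positive $(E,\Omega)$, Albers and Kang \cite{AK17}, following Frauenfelder, defined the Rabinowitz Floer homology $\RFH(\Sigma_\tau,E)$.

\begin{theorem}\label{main}
Let $(E,\Omega)$ be semi-positive and let $\tau>0$. Then $\RFH(\Sigma_\tau,E)=0$ if
\begin{enumerate}
\item[(a)] $\om$ vanishes on $\pi_2(M)$, or
\item[(b)] $c_1^{TM}=c\,\om$ on $\pi_2(M)$ for a real number $c$ with $(c-1)\tau<1$.
\end{enumerate}
\end{theorem}

This contains the whole of the vanishing theorem \cite[Theorem 1.2]{AK17}, in its corrected form. That theorem has three cases, each of which implies semi-positivity. The first is (a). The second is $2c\nu\le-\dim M$ with $\tau$ arbitrary, where $\om(\pi_2(M))=\nu\Z$ and $\nu>0$. The third is $c=1$ with $\tau$ arbitrary, or $c>1$ with $\tau<1/(c-1)$. The last two are instances of (b). The inequality in (b) must be strict: for $\mathcal O(-1)\to\C P^n$ the homology is nonzero when $(c-1)\tau=1$ \cite[Corollary 1.7]{AK23}.

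\subsection*{Previous proofs}
I know of two. The original proof \cite[\S3]{AK17} filters the complex by the Conley--Zehnder index in the base and writes $\p=\p_0+\p_1+\cdots$. It determines $\p_0$ from $\RFH(S^1,\C)=0$, a case of the vanishing theorem for displaceable hypersurfaces \cite{CF09}. It then builds a primitive of each cycle by induction, and proves convergence separately in each case. Negative $c$ requires an index argument with a borderline case, and (a) requires Floer--Gromov compactness as the auxiliary Morse function tends to zero.

The second proof \cite[Theorem 1.6]{AK23} computes the homology from a short exact sequence involving $\mathrm{id}+\Psi$, where $\Psi$ is a Floer cap product on the base. It needs more machinery, and it gives more: integer coefficients, and computations at and beyond the critical radius. Venkatesh \cite{Ven} has related computations for a differently defined invariant.

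\subsection*{What is new}
We keep from \cite{AK17} the idea of projecting to the base and cancelling generators along the fibres. We simplify the proof in three ways.
\begin{itemize}
\item We order the generators by \emph{action} in the base instead of index. Convergence then follows from a linear relation between action and degree in case (b), and is trivial in case (a). The index argument and the compactness argument are no longer needed, and the Morse function is never changed.
\item We invert a single block of $\p$. This replaces the decomposition of $\p$ and the induction, and gives a formula for the primitive.
\item We find the one matrix entry that we need from a scalar ODE, so the displaceability theorem is not used.
\end{itemize}
From \cite{AK17} we take only the definition of the chain complex, including the fact that it is a complex, which the statement of the theorem presupposes. Everything else is proved below. No further transversality, Floer compactness, gluing or invariance result is used. Section \ref{small}, which is not needed for Theorem \ref{main}, gives a further vanishing theorem by the same method.

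\section{The complex}\label{complex}

We use the conventions of \cite{AK17}. Thus $S^1=\R/\Z$, and $\Omega(X_H,\cdot)=-dH$, and likewise on $M$. Let $R$ generate the circle action $e\mapsto e^{2\pi it}e$, so that $\alpha(R)=1$ and $R=X_{\pi r^2}$.

Fix a Morse function $f$ on $M$ so $C^2$-small that all $1$-periodic orbits of $X_f$ are constant. Put $F=(1+\pi r^2)\,f\circ\wp$. From $\Omega=2\pi r\,dr\wedge\alpha+(1+\pi r^2)\wp^*\om$ we get
\[
X_F=(f\circ\wp)R+X_f^{\mathrm{hor}},
\]
where $X_f^{\mathrm{hor}}$ is the horizontal lift of $X_f$. For a loop $u$ in $E$ with capping disc $\bar u$, and for $\eta\in\R$, set
\[
\A(u,\bar u,\eta)=\int\bar u^*\Omega-\eta\int_0^1\big(\pi r(u)^2-\tau\big)\,dt-\int_0^1F(u)\,dt .
\]
Two cappings are identified if $\Omega$ and $c_1^{TE}$ vanish on their difference. Note that $c_1^{TE}=\wp^*\gamma$, where
\[
\gamma=c_1^{TM}-[\om].
\]

\subsection*{Generators}
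A critical point of $\A$ satisfies $\dot u=\eta R+X_F$ and $\int_0^1\pi r(u)^2dt=\tau$. The first equation preserves $r$ and projects to the flow of $X_f$. Hence $u$ lies in $\Sigma_\tau$ over a point $q\in\Crit f$, and $u(t)=e^{2\pi int}u(0)$ with $n=\eta+f(q)\in\Z$. The capping is determined by the class $A$ of the sphere $\wp\circ\bar u$ in $\pi_2(M)/(\ker\om\cap\ker c_1^{TM})$. So there is one critical circle for each triple $(q,A,n)$.

Choose a perfect Morse function $h$ on each circle. The generators are its maximum $x^+(q,A,n)$ and its minimum $x^-(q,A,n)$. For $x=x^\pm(q,A,n)$ we have
\begin{align}
\A(x)&=\tau n+\om(A)-(1+\tau)f(q),\label{action}\\
\deg x&=2n+2\gamma(A)-\operatorname{ind}_f(q)+\tfrac12\dim M\pm\tfrac12 .\label{degree}
\end{align}
The first formula is Stokes' theorem. The second is the definition of the grading, in which $2n+2\gamma(A)$ is the Conley--Zehnder index of the capped orbit. Indeed, for the capping inside the fibre the linearised circle action is the path $e^{2\pi int}\oplus\mathrm{id}$, of index $2n$, and recapping by $A$ adds $2\gamma(A)$.

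The chain group $C_k$, for $k\in\frac12+\Z$, consists of the formal $\Z/2$-sums of generators of degree $k$ that have only finitely many terms above each action level. Let $\ell(\xi)$ be the largest action occurring in a chain $\xi$, with $\ell(0)=-\infty$. A series $\sum_m\xi_m$ in $C_k$ with $\ell(\xi_m)\to-\infty$ sums to an element of $C_k$.

\subsection*{The differential}
In the splitting of $TE$ into vertical and horizontal parts, take a generic $\Omega$-tame almost complex structure of the form
\[
J_t=\begin{pmatrix}i&B_t\\0&j_t\end{pmatrix},\qquad t\in S^1,
\]
where $j_t$ is an $\om$-compatible almost complex structure on $M$. The Floer equation for $u:\R\times S^1\to E$ and $\eta:\R\to\R$ is
\begin{equation}\label{floer}
\p_su+J_t(\p_tu-\eta R-X_F)=0,\qquad \eta'=\tau-\int_0^1\pi r(u)^2\,dt .
\end{equation}
Cappings are carried along $u$. Since $J_t$ is tame, $\A$ is strictly larger at the positive end of a nonconstant solution than at its negative end.

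A \emph{trajectory from $y$ to $x$} is a Morse--Bott flow line in the usual sense. It runs from $y$ to $x$ along ascending gradient segments of $h$ and nonconstant solutions of \eqref{floer} that converge to critical points at both ends. These solutions, its \emph{cylinders}, are taken modulo translation in $s$. When $\deg y=\deg x-1$, the coefficient of $y$ in $\p x$ is the number of trajectories from $y$ to $x$, modulo $2$. The operator $\p$ acts on chains term by term, and $\ell(\p\xi)\le\ell(\xi)$. This defines a chain complex \cite[Theorem 1.1]{AK17}, and $\RFH(\Sigma_\tau,E)$ is its homology.

\section{Two facts about trajectories}

Define the \emph{base action} of $x=x^\pm(q,A,n)$ by
\[
a(x)=\om(A)-f(q).
\]
The first fact is the usual energy identity in $M$. In \cite{AK17} it plays an auxiliary role in the case of negative $c$.

\begin{lemma}\label{base}
If there is a trajectory from $y$ to $x$, then $a(y)\le a(x)$. If equality holds, then $(q,A)$ is constant along the trajectory, and all its cylinders lie in the fibre $E_q$.
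\end{lemma}

\begin{proof}
Gradient segments of $h$ do not change $(q,A)$. Let $(u,\eta)$ be a cylinder going from $(q_-,A_-)$ to $(q_+,A_+)$. Since $\wp_*J_t=j_t\wp_*$, $\wp_*R=0$ and $\wp_*X_F=X_f$, the map $v=\wp\circ u$ satisfies $j_t\p_sv=\p_tv-X_f$. It represents the class $A_+-A_-$. In the metrics $\om(\cdot,j_t\cdot)$ we have $|\p_sv|^2=\om(\p_sv,\p_tv)-df(\p_sv)$, so
\begin{equation}\label{energy}
\iint|\p_sv|^2\,ds\,dt=\big(\om(A_+)-f(q_+)\big)-\big(\om(A_-)-f(q_-)\big).
\end{equation}
The left side is nonnegative. If it vanishes, then $v\equiv q_-=q_+$ and $A_-=A_+$.
\end{proof}

The second fact is a computation in one fibre. The Fourier reduction and the passage to an equation of Kazdan--Warner type follow Frauenfelder's treatment of vortices \cite{Fra05}, which builds on work of Jaffe and Taubes. More general equations of this type are solved in \cite[Theorem 3.1]{Fra22}. For ours, an explicit barrier gives a short direct argument.

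\begin{lemma}\label{fibre}
There is exactly one trajectory from $x^+(q,A,n)$ to $x^-(q,A,n+1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{base}, all cylinders lie in $E_q\cong\C$. Each raises $n$, by \eqref{action}, so there is exactly one cylinder. An ascending gradient line of $h$ that starts at a maximum or ends at a minimum is constant. We must therefore count, modulo translation, the solutions of \eqref{floer} in $\C$ that converge to the two given critical points.

\emph{Reduction to an ODE.} Write $u=\sum_ku_k(s)e^{2\pi i(n+k)t}$ and $\zeta=\eta+f(q)-n$. Then \eqref{floer} becomes
\[
u_k'=2\pi(k-\zeta)u_k,\qquad \zeta'=\tau-\pi\sum_k|u_k|^2,
\]
with $\zeta(-\infty)=0$ and $\zeta(+\infty)=1$. A nonzero $u_k$ is unbounded at $-\infty$ if $k<0$, and at $+\infty$ if $k>1$. So only $u_0$ and $u_1$ survive. Their arguments are constant, and are fixed by the prescribed nonzero limits $u_0(-\infty)$ and $u_1(+\infty)$. Exactly one translation in $s$ arranges that $|u_1/u_0|=e^{2\pi s}$. We can then write
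\begin{equation}\label{subst}
\pi|u_0|^2=\tau e^{-\phi},\qquad \pi|u_1|^2=\tau e^{4\pi s-\phi},\qquad \zeta=\phi'/4\pi .
\end{equation}
With $g(s)=\log(1+e^{4\pi s})$, the equation for $\zeta$ and the limit $\pi|u|^2\to\tau$ become
\begin{equation}\label{ode}
\phi''=\Phi(s,\phi):=4\pi\tau\big(1-e^{g(s)-\phi}\big),\qquad \lim_{s\to\pm\infty}(\phi-g)=0 .
\end{equation}
Conversely, \eqref{ode} gives $(\phi-g)''\to0$ and hence $(\phi-g)'\to0$, so \eqref{subst} defines a solution with the required limits. It remains to show that \eqref{ode} has exactly one solution.

\emph{Uniqueness.} The function $\Phi$ is strictly increasing in $\phi$. This gives a comparison principle: if $\phi_1''\ge\Phi(s,\phi_1)$ and $\phi_2''\le\Phi(s,\phi_2)$, then $\phi_1-\phi_2$ has no positive interior maximum. Uniqueness follows.

\emph{Existence.} We have $g''\ge0=\Phi(s,g)$. Let $\epsilon=\min\{\frac12,\frac{\tau}{4\pi}\}$ and $G(s)=g(\epsilon s)/\epsilon$, and put $w=e^{-4\pi\epsilon|s|}$. Then
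\[
G-g=\epsilon^{-1}\log(1+w)-\log\big(1+e^{-4\pi|s|}\big)\ge\log(1+w).
\]
So $G-g$ is positive and decays exponentially at $\pm\infty$, and
\[
G''=\frac{16\pi^2\epsilon\,w}{(1+w)^2}\le\frac{4\pi\tau\,w}{1+w}\le\Phi(s,G).
\]
On $[-L,L]$, minimise the convex, coercive functional $\int\big(\frac12\phi'^2+4\pi\tau(\phi-g+e^{g-\phi})\big)ds$ subject to $\phi(\pm L)=g(\pm L)$. The minimiser $\phi_L$ solves $\phi''=\Phi(s,\phi)$, and $g\le\phi_L\le G$ by comparison. In particular $0\le\phi_L''\le4\pi\tau$. By Arzel\`a--Ascoli, a subsequence converges as $L\to\infty$ to a solution on $\R$ lying between $g$ and $G$. This solves \eqref{ode}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Split $C_k=C_k^+\oplus C_k^-$ according to the signs of the generators, and let $P$ be the projection onto $C_k^+$. The map
\[
S:\ x^+(q,A,n)\longmapsto x^-(q,A,n+1)
\]
preserves $a$, raises the degree by $1$, and raises the action by exactly $\tau$. It therefore defines isomorphisms $S:C_k^+\to C_{k+1}^-$. Put
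\[
D=P\p S:C_k^+\to C_k^+,\qquad N=\mathrm{id}-D .
\]

\subsection*{Step 1: $N$ strictly lowers the base action}
Let $x\in C_k^+$ be a generator, and suppose that $y$ occurs in $Dx$. By Lemma \ref{base}, either $a(y)<a(x)$, or $y$ and $x$ have the same $(q,A)$. In the second case $y=x$ by \eqref{degree}, because they also have the same sign and degree. By Lemma \ref{fibre}, the coefficient of $x$ in $Dx$ is $1$. Hence every $y$ occurring in $Nx$ has $a(y)<a(x)$.

The values of $a$ lie in $\Z-f(\Crit f)$, a finite union of cosets of $\Z$. So distinct values differ by at least some $\delta>0$, and
\begin{equation}\label{drop}
a(x)-a(y)\ge m\delta\qquad\text{whenever $y$ occurs in $N^mx$.}
\end{equation}

\subsection*{Step 2: $D$ is invertible}
We claim that
\begin{equation}\label{decay}
\ell(N^m\xi)\to-\infty\quad\text{as }m\to\infty,\qquad\text{for every }\xi\in C_k^+ .
\end{equation}
In case (a), the function $a=-f(q)$ is bounded, so \eqref{drop} gives $N^m=0$ for large $m$.

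For case (b), eliminate $n$ from \eqref{action} and \eqref{degree}:
\begin{equation}\label{linear}
\A(x)=a(x)-\tau\gamma(A)+\tfrac\tau2\deg x+O(1).
\end{equation}
Here $O(1)$ is bounded independently of $x$, since it depends only on $q$ and the sign. Now $\gamma(A)=(c-1)\om(A)=(c-1)a(x)+O(1)$. So in each fixed degree
\[
\A=\lambda a+O(1),\qquad\text{where }\lambda=1-(c-1)\tau>0 .
\]
By \eqref{drop}, $\ell(N^m\xi)\le\ell(\xi)-\lambda m\delta+O(1)$, uniformly in $m$. This proves \eqref{decay}.

Thus $\sum_{m\ge0}N^m\xi$ is a chain. Since $\ell(N\beta)\le\ell(\beta)+\tau$ for all $\beta\in C_k^+$, we may apply $N$ to this series term by term. Hence $\sum_{m\ge0}N^m$ is a two-sided inverse of $D=\mathrm{id}-N$, in every degree.

\subsection*{Step 3: every cycle is a boundary}
This is the standard Gaussian elimination for chain complexes. Let $\xi\in C_k$ be a cycle, and put
\[
\theta=SD^{-1}P\xi=S\sum_{m\ge0}N^mP\xi .
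\]
Then $P\p\theta=P\xi$. So the cycle $\xi-\p\theta$ lies in $C_k^-$, and equals $S\beta$ for some $\beta\in C_{k-1}^+$. Now $D\beta=P\p(\xi-\p\theta)=0$. Hence $\beta=0$ and $\xi=\p\theta$. \qed

\section{Small radii over an arbitrary base}\label{small}

The hypotheses (a) and (b) were used only to prove \eqref{decay}. For small $\tau$ they can be dropped. The vanishing results of \cite{AK17,AK23} all assume that, on $\pi_2(M)$, either $\om$ vanishes or $c_1^{TM}$ is a multiple of $\om$. As far as I know, the following statement is new.

\begin{theorem}
Let $(E,\Omega)$ be semi-positive, and fix $f$ and $j$ as in Section \ref{complex}. There is $\tau_0>0$, depending only on $(M,\om,f,j)$, such that the complex $(C_*,\p)$ is acyclic for all $0<\tau<\tau_0$.
\end{theorem}

\begin{proof}
By the Poincar\'e lemma, we can represent $\gamma$ by a closed $2$-form $\sigma$ that vanishes on an open neighbourhood $U$ of $\Crit f$. There is $\rho>0$ such that every loop $z$ in $M$ with $\int_0^1|\dot z-X_f|^2dt<\rho$ lies in $U$. Otherwise Arzel\`a--Ascoli would give a $1$-periodic orbit of $X_f$ not contained in $U$.

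Let $v$ be the projection of a cylinder, and let $e=\iint|\p_sv|^2$. Since $|\p_sv|=|\p_tv-X_f|$, the set $T$ of those $s$ for which $v(s,\cdot)$ is not contained in $U$ has measure at most $e/\rho$. The function $|\sigma(\p_sv,\p_tv)|$ vanishes for $s\notin T$. It is everywhere at most $K_0(|\p_sv|^2+1)$, for a constant $K_0>0$ depending only on $\sigma$, $f$ and the metrics. Hence
\[
|\gamma([v])|\le Ke,\qquad K=K_0(1+1/\rho).
\]

Suppose that $y$ occurs in $N^mx$, and let $A_x,A_y$ be their capping classes. Sum the last inequality over all cylinders of the $m$ trajectories that link $y$ to $x$. By \eqref{energy}, and because $S$ preserves $(q,A)$, we obtain
\[
|\gamma(A_x)-\gamma(A_y)|\le K\big(a(x)-a(y)\big).
\]
Let $\tau<\tau_0:=1/K$. Formulas \eqref{drop} and \eqref{linear} hold without (a) or (b), and they give
\[
\A(x)-\A(y)\ge(1-\tau K)\,m\delta-O(1).
\]
This proves \eqref{decay}, and the rest of Section \ref{proof} applies unchanged.
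\end{proof}

\end{document}
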